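\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\dd}{\,dm}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Polynomials with unimodular zeros]
{The value distribution of polynomials with all zeros on the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
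In 2026, J.~Lei and T.~Zhang proved the Agler--McCarthy entropy inequality
for polynomials with all zeros on the unit circle, and Zhang then proved the
stronger conjecture of Baernstein on their $L^s$ means. We show that both
results follow from an identity of distributions: the modulus of such a
polynomial is distributed on the circle as $\rho|1+z|$, where $\rho$ is a
positive random variable independent of $z$. Conversely, every bounded $\rho$
occurs in the limit. It follows that the entropy inequality holds with any
convex function in place of $x\log x$, that Baernstein's inequality holds on
the whole range $s>-1$, and that the normalized moments are log-convex. We
also prove that the best stability constant in the entropy inequality in
degree $n$ has exact order $n^{-1/2}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The entropy conjecture}
Let $\D$ be the open unit disk, $\T$ its boundary, and $m$ the normalized arc
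length on $\T$. Throughout, $p(z)=\sum_{j=0}^na_jz^j$ is a polynomial of degree
$n\ge1$ with all its zeros on $\T$; in particular $|a_0|=|a_n|$. We call $p$ a
\emph{binomial} if $p=c(\omega+z^n)$ with $c\ne0$ and $|\omega|=1$. Put
\[
N(p)=\int_\T|p|^2\dd,\qquad
\E(p)=\int_\T|p|^2\log|p|^2\dd-N(p)\Bigl(1+\log\frac{N(p)}2\Bigr).
\]
Agler and McCarthy \cite{AM21} conjectured that $\E(p)\ge0$, as one half of a
programme for the Krzy\.z conjecture. This was proved by Lei and Zhang, with a
remainder \cite[Theorem~1.3 and (6.1)]{LZ26}.

\begin{thm}[Lei--Zhang]\label{thm:LZ}
One has $\E(p)\ge0$, with equality only for binomials. If $n\ge2$, then
\begin{equation}\label{eq:LZ}
\E(p)\ge\frac{2}{n(n-1)}\sum_{j=1}^{n-1}\frac{j(n-j)}{n^2}|a_j|^2
\ge\frac2{n^3}\sum_{j=1}^{n-1}|a_j|^2 .
\end{equation}
\end{thm}

The other half of the programme is carried out in Zhang's recent preprint
\cite{Zha26b}.

\subsection{Baernstein's conjecture}
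For real $s\ne0$ let $\norm f_s=(\int_\T|f|^s\dd)^{1/s}$, which is read as $0$
when $s<0$ and the integral diverges. Let $\norm f_0$ be the geometric mean and
$\norm f_\infty$ the maximum of $|f|$ on $\T$. The strongest earlier extension
of the inequality $\E(p)\ge0$ known to us is the following statement. It was
conjectured by Baernstein (see \cite[Conjecture~2.2]{AM21}) and proved by Zhang
\cite[Theorem~1.1]{Zha26a}.

\begin{thm}[Zhang]\label{thm:Z}
The ratio $\norm p_s/\norm{1+z}_s$ is nondecreasing for $0\le s\le\infty$.
\end{thm}

The entropy inequality says that the derivative of this ratio at $s=2$ is
nonnegative. The comparison with $s=\infty$ goes back to Saff and Sheil-Small
\cite{SS74}, and the comparison with $s=0$ follows from the work of Arestov
\cite{Are82}. The proofs in \cite{LZ26,Zha26a} rest on the polar factor
$p-zp'/n$ and on kernel estimates adapted to the exponent under consideration.

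\subsection{Main results}
We describe the whole distribution of $|p|$.

\begin{thm}\label{thm:main}
Let $p$ be a non-constant polynomial with all zeros on $\T$. There is a unique
probability measure $\nu_p$ on $(0,\frac12\norm p_\infty]$ such that
\begin{equation}\label{eq:main}
\int_\T F(|p|)\dd=\int\!\!\int_\T F\bigl(\rho|1+z|\bigr)\dd(z)\,d\nu_p(\rho)
\end{equation}
for every Borel function $F\ge0$. It is given by
\begin{equation}\label{eq:tail}
\nu_p\bigl((t,\infty)\bigr)=\int_{\{|p|>2t\}}\frac{|p|}{\sqrt{|p|^2-4t^2}}\dd,
\qquad t>0,
\end{equation}
and it is a point mass if and only if $p$ is a binomial.
\end{thm}

Thus the law of $|p|$ is a scale mixture of the law of $|1+z|$. No further
closed condition on this law holds in all degrees.

\begin{thm}\label{thm:converse}
Let $M>0$ and let $\nu$ be a probability measure on $[0,M]$. There are
non-constant polynomials $p_j$, with all zeros on $\T$ and
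$\norm{p_j}_\infty\le2M$, such that $\nu_{p_j}\to\nu$ weakly.
\end{thm}

Together, the two theorems identify the weak closure of the set of laws of $|p|$
with $\norm p_\infty\le2M$: it consists exactly of the laws of $\rho|1+z|$ with
$0\le\rho\le M$ independent of $z$. Inequalities between means of $|p|$ that do
not involve the degree thereby become inequalities for an arbitrary random
variable $\rho$.

\begin{cor}\label{cor:means}
Let $p$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item The ratio $\norm p_s/\norm{1+z}_s$ is nondecreasing for $-1<s\le\infty$.
Unless $p$ is a binomial, it is strictly increasing wherever it is positive.
\item The function
$s\mapsto\log\bigl(\int_\T|p|^s\dd\big/\int_\T|1+z|^s\dd\bigr)$, with values in
$(-\infty,\infty]$, is convex on $(-1,\infty)$.
\item If $s>-1$ and $\int_\T|p|^s\dd<\infty$, then every convex
$\Phi:(0,\infty)\to\R$ satisfies
\[
\int_\T\Phi\Bigl(\frac{|p|^s}{\int_\T|p|^s\dd}\Bigr)\dd\ \ge\
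\int_\T\Phi\Bigl(\frac{|1+z|^s}{\int_\T|1+z|^s\dd}\Bigr)\dd .
\]
\end{enumerate}
\end{cor}

Part (1) extends Theorem~\ref{thm:Z} to every exponent for which
$\norm{1+z}_s>0$. Part (2) strengthens monotonicity to convexity; for example,
it gives the sharp inequality
\[
\Bigl(\int_\T|p|^4\dd\Bigr)^2\le\frac9{10}\int_\T|p|^2\dd\int_\T|p|^6\dd .
\]
The entropy inequality is the case $s=2$, $\Phi(x)=x\log x$ of part (3). Its
deficit can be computed exactly, and has a remainder independent of the degree.

\begin{cor}\label{cor:entropy}
We have
\begin{equation}\label{eq:deficit}
\E(p)=2\int\rho^2\log\rho^2\,d\nu_p
-2\Bigl(\int\rho^2\,d\nu_p\Bigr)\log\int\rho^2\,d\nu_p ,
\end{equation}
and
\begin{equation}\label{eq:L1}
\E(p)\ge N(p)\log\frac{8N(p)}{\pi^2\norm p_1^2}\ge0 .
\end{equation}
The middle term of \eqref{eq:L1} cannot be multiplied by a constant larger
than $1$.
\end{cor}

Finally, we replace the factor $n^{-3}$ in \eqref{eq:LZ} by one of the correct
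order.

\begin{thm}\label{thm:stability}
For $n\ge2$, let $\kappa_n$ be the largest constant such that
\[
\E(p)\ge\kappa_n\sum_{j=1}^{n-1}|a_j|^2
\]
for all $p$ of degree $n$ with all zeros on $\T$. Then
$c\,n^{-1/2}\le\kappa_n\le C\,n^{-1/2}$ with absolute constants $c,C>0$.
\end{thm}

We do not determine the best values of $c$ and $C$.

The proof of Theorem~\ref{thm:main} does not use Theorems~\ref{thm:LZ}
and~\ref{thm:Z}. By Abel inversion, the issue is to show that the right side of
\eqref{eq:tail} decreases in $t$. We view the law of $\log|p|$ as a harmonic
measure on a comb domain. This expresses certain averages of that right side as
averages of $U(x+iy)/y$, where $U$ is the Green potential of a measure on
vertical slits in the upper half-plane. The quotient $U/y$ lifts to a harmonic
function in $\R^4$, and a reflection argument shows that it decreases in $y$.

The tools are classical. Comb maps are due to MacLane, Vinberg, and Marchenko
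and Ostrovskii; see the survey \cite{EY12}. The reflection argument is of the
moving plane type introduced by Alexandrov and Serrin \cite{Ser71}. The
elementary fact that $h/y$ decreases in $y$ for a positive harmonic function
$h$ is also used, for a different purpose, in \cite[Section~2.2]{Zha26b}.

\subsection*{Organization of the paper}
Section~\ref{s:2} constructs the comb map, and Section~\ref{s:3} proves the
monotonicity of $U/y$. Section~\ref{s:4} combines them to treat polynomials with
simple zeros. In Section~\ref{s:5} we allow multiple zeros and finish the proof
of Theorem~\ref{thm:main}. Section~\ref{s:6} proves Theorem~\ref{thm:converse}
and the corollaries, and Section~\ref{s:7} proves Theorem~\ref{thm:stability}.

\section{The real normalization and the comb map}\label{s:2}

Let $\HH$ be the open upper half-plane. Write the zeros of $p$ as
$e^{2ix_j/n}$, $0\le j<n$, with $x_0\le\dots\le x_{n-1}<x_0+n\pi$, and extend
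the sequence by $x_{j+n}=x_j+n\pi$. Define
\begin{equation}\label{eq:T}
T(z)=2^{n-1}|a_n|\prod_{j=0}^{n-1}\sin\frac{z-x_j}{n}.
\end{equation}
This function is real on $\R$, and it is a unimodular multiple of
$\frac12e^{-iz}p(e^{2iz/n})$. If $\langle\,\cdot\,\rangle$ denotes the mean over
$[0,n\pi]$, then
\[
\langle F(2|T|)\rangle=\int_\T F(|p|)\dd .
\]

Until Section~\ref{s:5} the zeros of $p$ are assumed to be simple. Put
\[
I_k=(x_k,x_{k+1}),\qquad M_k=\max_{I_k}|T|,\qquad
\Sigma=\bigcup_{k\in\Z}\{k\pi+is:s\le\log M_k\}.
\]
A branch of $\log T$ in $\HH$ extends analytically across each $I_k$. Its
imaginary part is constant on $I_k$ and drops by $\pi$ from $I_k$ to $I_{k+1}$.
We may therefore add a real constant to $i\log T$ to obtain a function $\Theta$
with
\begin{equation}\label{eq:boundary}
\Theta(x)=k\pi+i\log|T(x)|,\qquad x\in I_k .
\end{equation}
The next lemma is standard \cite{EY12}; we include a proof.

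\begin{lem}\label{lem:comb}
The function $\Theta$ maps $\HH$ conformally onto $\C\setminus\Sigma$, and
$\Theta(z+n\pi)=\Theta(z)+n\pi$. Let $G=\im\Theta^{-1}$ on $\C\setminus\Sigma$
and $G=0$ on $\Sigma$. Then $G$ is continuous, nonnegative and $n\pi$-periodic.
Uniformly in $\re w$, we have $G(w)\to0$ as $\im w\to-\infty$, and
$G(w)=\im w+O(1)$ as $\im w\to+\infty$. The distributional Laplacian $\Delta G$
is the image of Lebesgue measure on $\R$ under the map \eqref{eq:boundary}.
\end{lem}

\begin{proof}
The derivative $\Theta'(z)=\frac in\sum_{j=0}^{n-1}\cot\frac{z-x_j}n$ has
positive real part in the convex domain $\HH$. Integration along segments shows
that $\Theta$ is injective. The periodicity relation follows from
\eqref{eq:boundary}. By \eqref{eq:T}, the function $\re(\Theta(z)-z)$ is bounded
in $\HH$, and $\Theta(z)=z+O(1)$ as $\im z\to\infty$. Also
$\im\Theta=\log|T|$, which tends to $-\infty$ only as $z$ approaches the zeros
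$x_j$.

Consequently, if $\Theta(z_j)\to w\in\C$, then a subsequence of $(z_j)$
converges to a point $z\in\HH\cup\bigcup_kI_k$ with $\Theta(z)=w$. By
\eqref{eq:boundary}, $\Theta(\bigcup_kI_k)=\Sigma$. A boundary value of a
conformal map does not belong to its image, so $\Theta(\HH)$ is disjoint from
$\Sigma$. Hence $\Theta(\HH)$ is open and relatively closed in the connected set
$\C\setminus\Sigma$, and equals it. The same observations give the continuity of
$G$ and its behavior at infinity.

Finally, let $\varphi\in C_c^\infty(\C)$. Then $\varphi\circ\Theta$ is smooth
and compactly supported in $\overline\HH$, and it vanishes near the points
$x_j$. A change of variables and integration by parts give
\[
\iint_\C G\,\Delta\varphi=\iint_\HH y\,\Delta(\varphi\circ\Theta)\,dx\,dy
=\int_\R\varphi(\Theta(x))\,dx .\qedhere
\]
\end{proof}

\section{A monotonicity lemma for vertical slits}\label{s:3}

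\begin{lem}\label{lem:monotone}
Let $L>0$, and let $K\subset\HH$ be an $L$-periodic union of segments
$\{\xi_k+iy:0<y\le\eta_k\}$, finitely many in each period. Let $u\ge0$ be
continuous and $L$-periodic on $\overline\HH$, zero on $K$, and harmonic in
$\HH\setminus K$. Suppose that $u(x+iy)-y$ is bounded. Put
\[
h(x+iy)=y+\frac y\pi\int_\R\frac{u(s)\,ds}{(x-s)^2+y^2},\qquad U=h-u .
\]
Then $U$ is the Green potential of $\Delta u$, that is,
\begin{equation}\label{eq:green}
U(\zeta)=\frac1{2\pi}\int_\HH\log\Bigl|\frac{\zeta-\bar w}{\zeta-w}\Bigr|\,
d(\Delta u)(w),\qquad\zeta\in\HH,
\end{equation}
and for every $x\in\R$ the function $y\mapsto U(x+iy)/y$ is nonincreasing on
$(0,\infty)$.
\end{lem}

\begin{proof}
The function $u$ is subharmonic in $\HH$, since it is nonnegative and is
harmonic wherever it is positive. Hence $U$ is bounded and superharmonic, with
boundary values zero. By the Phragm\'en--Lindel\"of principle, $U\ge0$ and the
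greatest harmonic minorant of $U$ is zero. Formula \eqref{eq:green} is then the
Riesz decomposition \cite[Theorem~4.5.4]{Ran95}.

For $(x,Y)\in\R\times\R^3$ with $Y\ne0$, define
\[
W(x,Y)=\frac{U(x+i|Y|)}{|Y|},\qquad H(x,Y)=\frac{h(x+i|Y|)}{|Y|},
\]
and let $\widetilde K$ be the set where $x+i|Y|\in K$. Off $\widetilde K$ we
have $\Delta_{\R^4}W=|Y|^{-1}(\Delta U)(x+i|Y|)=0$. Moreover, $0\le W\le H$,
with $W=H$ on $\widetilde K$. The formula for $h$ shows that $H$ is
nonincreasing in $|Y|$.

Fix $c,\varepsilon>0$ and put $Y'=(2c-Y_1,Y_2,Y_3)$. On the set
$\{Y_1\le c,\ Y\neq0\}$ we have $|Y'|\ge\max\{|Y|,c\}$. Consider there the
continuous function
\[
Z(x,Y)=W(x,Y)-W(x,Y')+\frac{\varepsilon}{|Y|}.
\]
It is periodic in $x$. Since $U$ is bounded and nonnegative, $Z\to0$ as
$|Y|\to\infty$ and $Z\to+\infty$ as $Y\to0$, uniformly in $x$. It is positive
when $Y_1=c$. It is also positive on $\widetilde K$, because there
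\[
W(x,Y)=H(x,Y)\ge H(x,Y')\ge W(x,Y').
\]
If $(x,Y)\notin\widetilde K$, then $(x,Y')\notin\widetilde K$, because the slits
start on the real axis and $|Y'|\ge|Y|$. Thus $Z$ is harmonic at all remaining
points.

Suppose that $Z$ takes a negative value. Then it attains a negative minimum, on
a closed subset of $\R^4$ near each point of which $Z$ is harmonic. By the
minimum principle this subset is also open, which is impossible. So $Z\ge0$.
Given $0<y_1<y_2$, take $Y=(y_1,0,0)$ and $c=(y_1+y_2)/2$, and let
$\varepsilon\downarrow0$. We obtain $U(x+iy_1)/y_1\ge U(x+iy_2)/y_2$.
\end{proof}

\section{The Abel transform}\label{s:4}

For $t>0$ define
\[
\A(t)=\Bigl\langle\frac{|T|}{\sqrt{T^2-t^2}}\,\mathbf 1_{\{|T|>t\}}\Bigr\rangle
\in[0,\infty].
\]
This is the right side of \eqref{eq:tail}. Put
$c_j=\frac2\pi\int_0^{\pi/2}\cos^j\theta\,d\theta$. Tonelli's theorem and
Wallis' identity $jc_jc_{j-1}=2/\pi$ give
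\begin{equation}\label{eq:moments}
\int_0^\infty jt^{j-1}\A(t)\,dt
=\langle|T|^j\rangle\int_0^1\frac{jv^{j-1}\,dv}{\sqrt{1-v^2}}
=\frac{\langle|T|^j\rangle}{c_j},\qquad j\ge1 .
\end{equation}
In particular, $\A$ is integrable.

\begin{prop}\label{prop:average}
For every $t>0$, the function
\[
B_t(y)=\int_0^1\A\Bigl(t\,\frac{\cosh y}{\cosh\lambda y}\Bigr)\,d\lambda
\]
is finite and nonincreasing on $(0,\infty)$. If $t<\min_kM_k$, then $B_t(y)=1$
for all sufficiently small $y$.
\end{prop}

\begin{proof}
Let $\Lambda$ be the map of Lemma~\ref{lem:comb} for the function
$t\cos\zeta$, with the intervals $(k\pi-\frac\pi2,k\pi+\frac\pi2)$ in the role
of $I_k$. It maps $\HH$ conformally onto the complement of
$\bigcup_k\{k\pi+is:s\le\log t\}$. It satisfies
$\Lambda(\zeta+\pi)=\Lambda(\zeta)+\pi$ and
\[
\Lambda(k\pi+iy)=k\pi+i\log(t\cosh y),\qquad y>0 .
\]
Set $u=G\circ\Lambda$, with $u=0$ at the zeros of $\cos\zeta$. By
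Lemma~\ref{lem:comb}, $u$ satisfies the hypotheses of Lemma~\ref{lem:monotone}
with $L=n\pi$ and
\[
K=\{k\pi+iy:\ k\in\Z,\ y>0,\ t\cosh y\le M_k\}.
\]
When $|T(x)|>t$, define $\eta(x)>0$ by $t\cosh\eta(x)=|T(x)|$. By
Lemma~\ref{lem:comb} and conformal invariance, $\Delta u$ is the image of
Lebesgue measure on $\{|T|>t\}$ under the map that sends $x\in I_k$ to
$k\pi+i\eta(x)$.

Let $U$ be as in Lemma~\ref{lem:monotone}. We claim that
\begin{equation}\label{eq:key}
\frac1n\sum_{k=0}^{n-1}U(k\pi+iy)=yB_t(y).
\end{equation}
The product formula for $\sinh$ gives
\[
\sum_{l\in\Z}\log\Bigl|\frac{l\pi+i(y+\eta)}{l\pi+i(y-\eta)}\Bigr|
=\log\frac{\sinh(y+\eta)}{|\sinh(y-\eta)|}
=\log\frac{\tanh\eta+\tanh y}{|\tanh\eta-\tanh y|}.
\]
By \eqref{eq:green} and periodicity, the left side of \eqref{eq:key} therefore
equals
\begin{equation}\label{eq:mean}
\Bigl\langle\frac12\log\frac{\tanh\eta+\tanh y}{|\tanh\eta-\tanh y|}\,
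\mathbf 1_{\{|T|>t\}}\Bigr\rangle .
\end{equation}
Put $X=t\cosh\eta$ and $s=t\cosh y$. For $X\ne s$, the substitution
$\sigma=r^{-2}$ gives
\begin{align*}
\int_t^{\min\{X,s\}}\frac{X}{\sqrt{X^2-r^2}}\,\frac{s}{\sqrt{s^2-r^2}}\,
\frac{dr}r
&=\int_{\max\{X^{-2},s^{-2}\}}^{t^{-2}}
\frac{d\sigma}{2\sqrt{(\sigma-X^{-2})(\sigma-s^{-2})}}\\
&=\log\frac{\sqrt{t^{-2}-X^{-2}}+\sqrt{t^{-2}-s^{-2}}}{\sqrt{|X^{-2}-s^{-2}|}}\\
&=\frac12\log\frac{\tanh\eta+\tanh y}{|\tanh\eta-\tanh y|}.
\end{align*}
Insert this into \eqref{eq:mean} with $X=|T(x)|$, apply Tonelli's theorem, and
substitute $r=s/\cosh v$. We find that \eqref{eq:mean} equals
\[
\int_t^s\A(r)\,\frac{s}{\sqrt{s^2-r^2}}\,\frac{dr}r
=\int_0^y\A\Bigl(\frac{s}{\cosh v}\Bigr)\,dv=yB_t(y).
\]
This proves \eqref{eq:key}, and Lemma~\ref{lem:monotone} yields the first
assertion.

If $t<\min_kM_k$, then the boundary values of $\Lambda$ lie in $\Sigma$. Hence
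$u=0$ on $\R$ and $h(x+iy)=y$. For small $y$ all the points $k\pi+iy$ belong to
$K$, so $U(k\pi+iy)=y$. By \eqref{eq:key}, $B_t(y)=1$.
\end{proof}

\begin{prop}\label{prop:simple}
If the zeros of $p$ are simple, then \eqref{eq:main} holds with a probability
measure $\nu_p$ supported in $[\min_kM_k,\max_kM_k]$.
\end{prop}

\begin{proof}
Let $\varphi\in C_c^\infty(0,\infty)$ be nonnegative, and put
\[
\Psi(a)=\int_0^\infty\varphi(t)\A(te^a)\,\frac{dt}t
=\int_0^\infty\varphi(te^{-a})\A(t)\,\frac{dt}t .
\]
Then $\Psi$ is smooth and $\Psi'(0)=-\int\varphi'\A\,dt$. Uniformly for
$0\le\lambda\le1$ we have
$\log(\cosh y/\cosh\lambda y)=\frac12(1-\lambda^2)y^2+O(y^4)$. Therefore
\[
\int_0^\infty\varphi(t)B_t(y)\,\frac{dt}t
=\Psi(0)+\frac{y^2}3\Psi'(0)+O(y^4),\qquad y\downarrow0 .
\]
The left side is nonincreasing in $y$ by Proposition~\ref{prop:average}, so
$\Psi'(0)\le0$. Thus $\A'\le0$ in the sense of distributions.

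Since $\A(t)=0$ for $t\ge\max_kM_k$, there is a positive measure $\nu_p$ on
$(0,\max_kM_k]$ with $\A(t)=\nu_p((t,\infty))$ for almost every $t$. By right
continuity, $B_t(y)\to\nu_p((t,\infty))$ as $y\downarrow0$, for every $t>0$. The
second assertion of Proposition~\ref{prop:average} now gives
$\nu_p((t,\infty))=1$ for $t<\min_kM_k$. So $\nu_p$ is a probability measure
with the stated support.

By \eqref{eq:moments}, $\langle|T|^j\rangle=c_j\int\rho^j\,d\nu_p$ for all
$j\ge1$. Since $\int_\T|1+z|^j\dd=2^jc_j$, this is \eqref{eq:main} for
$F(x)=x^j$. Compactly supported probability measures with the same moments are
equal, which proves \eqref{eq:main} in general.
\end{proof}

\section{Multiple zeros and the proof of Theorem \ref{thm:main}}\label{s:5}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Move the zeros of $p$ slightly along $\T$ to obtain polynomials $p_j$ of degree
$n$, with simple zeros, that converge to $p$ uniformly on $\T$. A subsequence of
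the measures $\nu_{p_j}$ from Proposition~\ref{prop:simple} converges weakly to
a probability measure $\nu_p$ on $[0,\frac12\norm p_\infty]$. Identity
\eqref{eq:main} passes to the limit for continuous $F$, and hence holds for all
Borel $F\ge0$. The choice $F=\mathbf 1_{\{0\}}$ gives $\nu_p(\{0\})=0$.

Next take $F(x)=x(x^2-4t^2)^{-1/2}\mathbf 1_{\{x>2t\}}$. The inner integral in
\eqref{eq:main} vanishes for $\rho\le t$. For $\rho>t$ it equals
\[
\frac2\pi\int_t^\rho\frac{x\,dx}{\sqrt{(x^2-t^2)(\rho^2-x^2)}}=1 .
\]
This proves \eqref{eq:tail}, and with it uniqueness.

Both $\log|p|$ and $\log|1+z|$ are integrable on $\T$, with means $\log|a_0|$
and $0$. Hence \eqref{eq:main} shows that $\log\rho\in L^1(\nu_p)$ and that
\begin{equation}\label{eq:two}
\int\log\rho\,d\nu_p=\log|a_0|,\qquad\int\rho^2\,d\nu_p=\frac{N(p)}2 .
\end{equation}
If $\nu_p$ is a point mass, then $N(p)=2|a_0|^2=|a_0|^2+|a_n|^2$. By Parseval's
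identity, $p$ is a binomial. Conversely, $|c(\omega+z^n)|$ has the same law as
$|c||1+z|$.
\end{proof}

\begin{rem}
The mixture formula extends to Lee--Yang polynomials. Let $P(z_1,\dots,z_d)$ be
non-constant, and suppose that it has no zero with all $|z_j|<1$ and none with
all $|z_j|>1$. For large $l$, the polynomial
$p_l(z)=P(z^l,z^{l^2},\dots,z^{l^d})$ is non-constant and has all its zeros on
$\T$. For fixed $k$ and large $l$, Parseval's identity gives
$\int_\T|p_l|^{2k}\dd=\int_{\T^d}|P|^{2k}\,dm^d$. Hence any weak limit point of
the measures $\nu_{p_l}$ represents the law of $|P|$ on $\T^d$ as in
\eqref{eq:main}.
\end{rem}

\section{Proof of Theorem \ref{thm:converse} and of the corollaries}\label{s:6}

We use a classical construction, which reverses the polar decomposition of
\cite{LZ26}.

\begin{lem}\label{lem:Q}
Let $Q$ be a polynomial of degree $d<n$ without zeros in $\D$. Put
$Q^*(z)=z^n\overline{Q(1/\bar z)}$ and $p=Q+Q^*$. Then $p$ has degree $n$, all
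its zeros lie on $\T$, and $\norm p_\infty\le2\norm Q_\infty$. If $k\ge1$ and
$n>2kd$, then
\[
\int\rho^{2k}\,d\nu_p=\int_\T|Q|^{2k}\dd .
\]
\end{lem}

\begin{proof}
The quotient $Q^*/Q$ is a finite Blaschke product vanishing at $0$, so $p$ has
no zero in $\D$. The leading coefficient of $p$ is $\overline{Q(0)}\ne0$, and
its zeros are symmetric with respect to $\T$. Hence they lie on $\T$. On $\T$ we
have $p=Q+z^n\overline Q$, which gives the norm bound and the expansion
\[
|p|^{2k}=z^{-kn}p^{2k}
=\sum_{j=0}^{2k}\binom{2k}j z^{(j-k)n}Q^{2k-j}\overline Q^{\,j}.
\]
If $n>2kd$, only the term $j=k$ has a nonzero mean. Compare with
\eqref{eq:main}, using $\int_\T|1+z|^{2k}\dd=\binom{2k}k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Choose a measurable $g:\T\to[0,M]$ with law $\nu$. Let $\sigma_j$ be the $j$-th
Fej\'er mean of $g^2$, and put $V_j=(1-\frac1j)\sigma_j+\frac1jM^2$. Then
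$0<V_j\le M^2$ and $V_j\to g^2$ in $L^1(\T)$. By the Fej\'er--Riesz theorem,
$V_j=|Q_j|^2$ for a polynomial $Q_j$ without zeros in $\D$. Apply
Lemma~\ref{lem:Q} with some $n>2j\deg Q_j$ to obtain $p_j$. For fixed $k$ and
$j\ge k$,
\[
\int\rho^{2k}\,d\nu_{p_j}=\int_\T V_j^k\dd\longrightarrow\int\rho^{2k}\,d\nu .
\]
Polynomials in $\rho^2$ are dense in $C[0,M]$, so $\nu_{p_j}\to\nu$ weakly.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:means}]
For $-1<s<\infty$, identity \eqref{eq:main} gives
\[
\int_\T|p|^s\dd=\int\rho^s\,d\nu_p\cdot\int_\T|1+z|^s\dd ,
\]
and the last factor is finite. Hence
$\norm p_s/\norm{1+z}_s=\norm\rho_{L^s(\nu_p)}$, and \eqref{eq:main} gives the
same formula for $s=0$ and $s=\infty$. Parts (1) and (2) follow from the
inequalities of Jensen and H\"older for $\nu_p$. Strictness holds because
$\nu_p$ is a point mass only for binomials.

For (3), subtract an affine function to arrange that $\Phi\ge0$. Apply
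\eqref{eq:main} and then, for each fixed $z$, Jensen's inequality for the
variable $\rho^s/\int\rho^s\,d\nu_p$, which has mean one.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:entropy}]
The Fourier coefficients of $\log|1+z|^2$ at $0$ and $\pm1$ are $0$ and $1$, so
$\int_\T|1+z|^2\log|1+z|^2\dd=2$. By \eqref{eq:main} and \eqref{eq:two},
\[
\int_\T|p|^2\log|p|^2\dd=N(p)+2\int\rho^2\log\rho^2\,d\nu_p ,
\]
which is \eqref{eq:deficit}.

Put $\mu_j=\int\rho^j\,d\nu_p$. Apply Jensen's inequality to $-\log$ and the
variable $1/\rho$, under the probability measure $\rho^2\,d\nu_p/\mu_2$. This
gives $\int\rho^2\log\rho^2\,d\nu_p\ge2\mu_2\log(\mu_2/\mu_1)$, and therefore
\[
\E(p)\ge2\mu_2\log\frac{\mu_2}{\mu_1^2}\ge0 .
\]
Since $\mu_2=N(p)/2$ and $\mu_1=\frac\pi4\norm p_1$, this is \eqref{eq:L1}.
Along the sequence provided by Theorem~\ref{thm:converse} for
$\nu=\frac12(\delta_0+\delta_1)$, both $\E(p)$ and the middle term of
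\eqref{eq:L1} tend to $\log2$.
\end{proof}

\section{Proof of Theorem \ref{thm:stability}}\label{s:7}

In this section $c$ and $C$ denote positive absolute constants, which may change
from line to line, and $\delta(p)=\sum_{j=1}^{n-1}|a_j|^2$. We first bound the
contribution of the set on which $p$ is small.

\begin{lem}\label{lem:small}
Let $0<t<\norm p_\infty$ and $E=\{z\in\T:|p(z)|<t\}$. Then
\[
\int_\T\log^+\frac t{|p|}\dd
\le2\pi\,m(E)\Bigl(\pi n\,m(E)+\log\frac{\norm p_\infty}t\Bigr).
\]
\end{lem}

\begin{proof}
The function $g(z)=\log|p(e^{iz})|$ on $\HH$ is the Poisson integral of its
boundary values. Let $(\alpha,\alpha+b)$ be a component of
$\{x\in\R:|p(e^{ix})|<t\}$, so that $g(\alpha)=\log t$. For $\tau\in\T$ and
$0<r<1$,
\[
|re^{i\alpha}-\tau|^2=(1-r)^2+r|e^{i\alpha}-\tau|^2\ge r|e^{i\alpha}-\tau|^2 .
\]
Hence $g(\alpha+ib)\ge\log t-nb/2$. On $\R$ we have
\[
(\log t-g)^+\le\log t-g+\log(\norm p_\infty/t).
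\]
So the Poisson integral of $(\log t-g)^+$ at $\alpha+ib$ is at most
$nb/2+\log(\norm p_\infty/t)$. The Poisson kernel for this point is at least
$1/(2\pi b)$ on $(\alpha,\alpha+b)$. Thus
\[
\int_\alpha^{\alpha+b}(\log t-g)\,dx
\le2\pi b\Bigl(\frac{nb}2+\log\frac{\norm p_\infty}t\Bigr).
\]
Sum over the components in one period, whose total length is $2\pi m(E)$.
\end{proof}

\begin{proof}[Proof of the lower bound]
Both $\E$ and $\delta$ are homogeneous of degree two, so we may assume that
$N(p)=2$. Write $\E=\E(p)$ and $\nu=\nu_p$. Put
\[
\phi(x)=x\log x-x+1,\qquad\psi(x)=x-1-\log x,\qquad\ell=-\log|a_0|^2 .
\]
By \eqref{eq:deficit} and \eqref{eq:two},
\[
\E=2\int\phi(\rho^2)\,d\nu,\qquad\ell=\int\psi(\rho^2)\,d\nu,\qquad
\delta(p)=2(1-e^{-\ell})\le2\min\{1,\ell\}.
\]
We have $0\le\psi\le C\phi$ on $[\frac14,\infty)$, and $\phi\ge c$ on
$(0,\frac14]$. Therefore
\begin{equation}\label{eq:split}
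\nu\bigl((0,\tfrac12)\bigr)\le C\E,\qquad
\ell\le C\E+2\int_{(0,1/2)}\log\frac1\rho\,d\nu .
\end{equation}

First suppose that $\E\le\frac12n^{-4}$. By \eqref{eq:LZ},
$\delta(p)\le1/(4n)$. Hence $|a_0|^2\ge15/16$ and
$\norm{p-a_0-a_nz^n}_\infty\le\sqrt{n\delta(p)}\le\frac12$. The real function
$T$ in \eqref{eq:T} thus differs on $\R$ by at most $\frac14$ from
$|a_0|\cos(x-x_*)$, for some $x_*\in\R$. At the points $x_*+k\pi$ it alternates
in sign and has modulus greater than $\frac12$. Since $T$ has $n$ zeros in an
interval of length $n\pi$, these zeros are simple and every $M_k$ exceeds
$\frac12$. By Proposition~\ref{prop:simple}, the integral in \eqref{eq:split}
vanishes. So $\delta(p)\le C\E$.

Now suppose that $\E>\frac12n^{-4}$. Put $t=n^{-4}$ and $E=\{|p|<t\}$. By
\eqref{eq:main} and \eqref{eq:split},
\[
m(E)\le\nu\bigl((0,\tfrac12)\bigr)+m\{|1+z|<2t\}\le C\E .
\]
Since $\log|1+z|$ has mean zero, \eqref{eq:main} and Jensen's inequality give
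\[
\int\log^+\frac t\rho\,d\nu\le\int_\T\log^+\frac t{|p|}\dd .
\]
We also have $\sqrt2\le\norm p_\infty\le\sqrt{2(n+1)}$. Lemma~\ref{lem:small}
and \eqref{eq:split} now yield
\[
\ell\le C\E+2\nu\bigl((0,\tfrac12)\bigr)\log\frac1t
+2\int_\T\log^+\frac t{|p|}\dd\le C\bigl(\E\log n+n\E^2\bigr).
\]
As $\min\{1,n\E^2\}\le\sqrt n\,\E$, we conclude that
$\delta(p)\le2\min\{1,\ell\}\le C\sqrt n\,\E$.
\end{proof}

\begin{proof}[Proof of the upper bound]
Each $\kappa_n$ is finite, so it suffices to treat large $n$. Let
$k=\lfloor\sqrt{n/2}\rfloor$, and define on $\T$
\[
J=\Bigl|\frac1k\sum_{j=0}^{k-1}z^j\Bigr|^2,\qquad
V=\sum_{0\le j\le k/2}\binom kjJ^j(1-J)^{k-j}.
\]
Here $0\le J\le1$ and $\int_\T J\dd=1/k$. The function $V$ is a trigonometric
polynomial of degree less than $n/2$, and $0\le V\le1$. Markov's inequality for
the binomial distribution gives $1-V\le2J$. Hence
\[
v:=\int_\T V\dd\ge1-\frac2k .
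\]
For $|x|\le1/(2k)$ we have $J(e^{ix})\ge1-k^2x^2/2\ge\frac78$, and so
$V(e^{ix})\le2^k8^{-k/2}=2^{-k/2}$. This arc has measure $1/(2\pi k)$, whence
\[
\int_\T\log V\dd\le-\frac{\log2}{4\pi}.
\]

Write $V=|Q|^2$ with $Q$ zero free in $\D$ and $\deg Q<n/2$. Then
$|Q(0)|^2=\exp\int_\T\log V\dd\le2^{-1/(4\pi)}$. Let $p=Q+Q^*$ be as in
Lemma~\ref{lem:Q}. Then $a_0=Q(0)$ and $N(p)=2v$, and $\nu_p$ is supported in
$[0,1]$. For large $n$ it follows that
\[
\delta(p)=2\bigl(v-|Q(0)|^2\bigr)\ge c,
\]
while \eqref{eq:deficit} gives
\[
\E(p)\le-2v\log v\le2(1-v)\le\frac4k .
\]
Hence $\kappa_n\le C/k\le Cn^{-1/2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM21}
J.~Agler and J.~E. McCarthy, \emph{The Krzy\.z conjecture and an entropy
conjecture}, J. Anal. Math. \textbf{144} (2021), 207--226.

\bibitem{Are82}
V.~V. Arestov, \emph{On integral inequalities for trigonometric polynomials and
their derivatives}, Math. USSR-Izv. \textbf{18} (1982), 1--17.

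\bibitem{EY12}
A.~Eremenko and P.~Yuditskii, \emph{Comb functions}, Contemp. Math.
\textbf{578}, Amer. Math. Soc., Providence, RI, 2012, 99--118.

\bibitem{LZ26}
J.~Lei and T.~Zhang, \emph{Proof of the Agler--McCarthy entropy conjecture},
preprint, 2026, arXiv:2605.03949.

\bibitem{Ran95}
T.~Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University
Press, Cambridge, 1995.

\bibitem{SS74}
E.~B. Saff and T.~Sheil-Small, \emph{Coefficient and integral mean estimates for
algebraic and trigonometric polynomials with restricted zeros}, J. London Math.
Soc. (2) \textbf{9} (1974), 16--22.

\bibitem{Ser71}
J.~Serrin, \emph{A symmetry problem in potential theory}, Arch. Rational Mech.
Anal. \textbf{43} (1971), 304--318.

\bibitem{Zha26a}
T.~Zhang, \emph{Baernstein's quasi-norm monotonicity conjecture for polynomials
with unimodular zeros}, preprint, 2026, arXiv:2610.02009.

\bibitem{Zha26b}
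T.~Zhang, \emph{A quantitative full degree theorem and a proof of the Krzy\.z
conjecture}, preprint, 2026, arXiv:2612.21364.

\end{thebibliography}
\end{document}
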